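\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Unitarity and two pieces of the Hodge filtration]{Unitary representations of real groups and two pieces of the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

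\begin{document}

\begin{abstract}
Davis and Vilonen characterized the unitary representations of a real reductive group by infinitely many sign conditions, one for each graded piece of the Hodge filtration. We prove that two pieces suffice: the piece of degree $0$ and any one piece of positive degree at least $N-1$, where $N$ is the codimension of a closed $K$-orbit in the flag variety. The bound $N-1$ cannot be lowered. For infinite dimensional representations of semisimple groups with property (T), the second piece suffices by itself. The proof combines a vanishing theorem for the local cohomology of the associated graded with a sharp bound on the degrees of its generators. Along the way, we show that the Hodge filtration of a tempered representation is generated by its lowest piece, which settles a question left open by Davis and Vilonen.
\end{abstract}

\maketitle

\tableofcontents

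\section{Introduction}

In \cite{DV}, Davis and Vilonen confirmed a prediction of Schmid and Vilonen \cite{SV} by expressing the unitarity of a representation as an infinite list of sign conditions on its Hodge filtration. The purpose of this paper is to find out how much of the list is needed. We show that the conditions in positive degree are nested, we find the optimal degree by which they stabilize for all representations of a given group, and we deduce that two of them, and usually one, decide unitarity.

Let $G_\mb{R}$ be a real reductive group, not necessarily linear, with Cartan involution $\theta$ and Harish-Chandra pair $(\mf{g},K)$. Write $\mf{g}=\mf{k}\oplus\mf{p}$ for the Cartan decomposition and $\mc{B}$ for the flag variety of $\mf{g}$. An irreducible Harish-Chandra module $V$ with real infinitesimal character is attached by localization to a $K$-orbit $Q\subset\mc{B}$, and carries a Hodge filtration $F_\bullet V$. We use the standard indexing of \cite{DV}, in which the filtration starts in degree $\codim Q$. If $V$ is Hermitian, then $\theta$ acts on $V$, uniquely up to sign, and preserves $F_\bullet V$. The criterion \cite[Theorem 1.8]{DV} states that
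\begin{equation}\label{eq:DV}
V\text{ is unitary}\iff \pm\theta\text{ acts on }\Gr^F_pV\text{ by }(-1)^p\text{ for all }p.
\end{equation}

Davis and Mason-Brown \cite{DM} showed that the first of these conditions already implies the FPP bound on the unitary dual. For any one module, finitely many conditions imply the others, because $\Gr^FV$ is finitely generated, but this gives no indication of how many. There is also a long tradition of detecting non-unitarity on selected $K$-types; see, for example, \cite{SRV,Wong,Miller}. Our results concern Hodge degrees rather than $K$-types. They are governed by the integer
\[ N=\dim\mc{B}-\dim\mc{B}_K, \]
where $\mc{B}_K$ is the flag variety of $\mf{k}$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $V$ be an irreducible Hermitian Harish-Chandra module with real infinitesimal character and Gelfand-Kirillov dimension $d$. Put $m=\min(N-1,d)$ and fix any integer $q\geq\max(m,1)$. The following are equivalent.
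\begin{enumerate}
\item\label{itm:unitary} The module $V$ is unitary.
\item\label{itm:finite} One of $\pm\theta$ acts on $\Gr^F_pV$ by $(-1)^p$ for all $p\leq m$.
\item\label{itm:two} The involution $\theta$ acts by a scalar on each of $\Gr^F_0V$ and $\Gr^F_qV$.
\end{enumerate}
If $V$ is infinite dimensional and $\mf{g}_\mb{R}$ has no simple factor $\mf{so}(r,1)$ or $\mf{su}(r,1)$, then they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item\label{itm:one} The involution $\theta$ acts by a scalar on $\Gr^F_qV$.
\end{enumerate}
\end{thm}

No relation between the two scalars is required in \eqref{itm:two}. Since $\Gr_0^FV=0$ unless $Q$ is open, condition \eqref{itm:one} suffices for every group when $Q$ is not open. In both situations, unitarity amounts to the single numerical equality
\[ |\mrm{tr}(\theta,\Gr^F_qV)|=\dim\Gr^F_qV. \]

The theorem is sharp in two respects. The exclusion of $\mf{so}(r,1)$ and $\mf{su}(r,1)$, the simple Lie algebras without Kazhdan's property (T), is necessary (Remark \ref{rmk:rank one}). Moreover, $N-1$ is the best possible bound.

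\begin{thm}\label{thm:sharp}
Suppose that $\mf{g}_\mb{R}$ has a non-compact simple factor other than $\mf{sl}_3(\mb{R})$, or that $G_\mb{R}=\mrm{SL}_3(\mb{R})$. Then there is a non-unitary irreducible Hermitian module $V$, with real infinitesimal character, such that $\theta$ acts on $\Gr^F_pV$ by $(-1)^p$ for all $p\leq N-2$.
\end{thm}

Except for $\mrm{SL}_3(\mb{R})$, the filtration in these examples starts in degree $N-1$. One may ask instead for the best bound on the number of \emph{non-zero} pieces that must be examined. We do not determine this. For $\mrm{SL}_r(\mb{R})$ with $r\geq3$, Theorem \ref{thm:main} and Proposition \ref{prop:sl} place it between $r-1$ and $\lfloor r^2/4\rfloor$.

Theorem \ref{thm:main} rests on two results about the graded module $\Gr^FV$ over $R=\Sym(\mf{p})$. Neither requires $V$ to be Hermitian. The first concerns local cohomology at the irrelevant ideal $\mf{m}\subset R$.

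\begin{thm}\label{thm:local}
Let $V$ be an irreducible Harish-Chandra module with real infinitesimal character. Then
\[ \mrm{H}^i_\mf{m}(\Gr^FV)_p=0\quad\text{for all $i$ and all $p>0$}. \]
\end{thm}

It follows that the condition in degree $p+1$ implies the condition in degree $p$ for every $p\geq1$, and that the dimensions of the eigenspaces of $(-1)^p\theta$ are polynomial in $p$ from $p=1$ onwards. The proof is a short application of Saito's duality theorem. Local duality was applied to the associated graded of a Hodge module in this way by Schnell \cite{Schnell}.

The second result bounds the degrees of the generators.

\begin{thm}\label{thm:generation}
Let $V$ be an irreducible Harish-Chandra module with real infinitesimal character, attached to the orbit $Q$.
\begin{enumerate}
\item\label{itm:gen tempered} If $V$ is tempered, then $\Gr^FV$ is generated over $R$ by its lowest piece.
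\item\label{itm:gen general} In general, $\Gr^FV$ is generated in degrees at most $N-1$ if $Q$ is not closed, and in degree $N$ if $Q$ is closed.
\end{enumerate}
\end{thm}

Davis and Vilonen proved the analog of \eqref{itm:gen tempered} for sheaves, and proved \eqref{itm:gen tempered} itself for irreducible tempered principal series of split groups. The general case is left open in \cite[\S 9.1]{DV}. For complex groups it amounts to a theorem of Broer \cite{Broer}. Our proof follows the same plan as in that case: Bott's theorem bounds the $K$-types of the generators from above, and cohomological induction bounds all $K$-types from below. The additional input is a strict inequality for split groups, which comes from the square integrability of the lowest Hodge piece. Part \eqref{itm:gen general} is a global counterpart of Saito's bound \cite{Saito-gen} for the generating level of a Hodge module. We obtain it by following the generators along the deformations of \cite[\S 10]{DV}, which go back to \cite{ALTV}.

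Finally, to pass from two pieces to one, we must exclude invariant forms of finite non-zero index. For groups of higher rank, a rigidity statement of this kind follows from Duchesne's work on harmonic maps \cite{Duchesne}, while Monod and Py \cite{MP} have studied such forms for $\mrm{SO}(r,1)$. We give a direct argument, valid for all groups with property (T). It adapts the use of line bundles in \cite{DM} from $\Gr^F_0$ to $\Gr^F_1$.

\subsection{Conventions}

As in \cite{DV}, the group $G_\mb{R}$ is a finite cover of an open subgroup of a real form of a connected complex reductive group $G$, and Hodge modules are complex Hodge modules \cite{SS} with underlying left $\mc{D}$-modules. The roots of the Borel subgroup fixing a point of $\mc{B}$ are negative, and $\mc{D}_\lambda$ is twisted by $\lambda-\rho$. We write $n=\dim\mc{B}$, abbreviate $\Gr^F$ to $\Gr$, and write $\{k\}$ for the shift that raises degrees by $k$. Closed $K$-orbits in $\mc{B}$ have codimension $N$, and all others have smaller codimension.

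\subsection{Outline of the paper}

In \S\ref{sec:recall}, we collect the results that we use from \cite{DV} and from Saito's theory. We prove Theorem \ref{thm:local} in \S\ref{sec:local} and Theorem \ref{thm:generation} in \S\S\ref{sec:tempered}--\ref{sec:general}. Theorem \ref{thm:main} is deduced in \S\ref{sec:criterion}. The examples showing that it is sharp are in \S\ref{sec:examples}.

\section{Hodge filtrations on Harish-Chandra modules}\label{sec:recall}

This section fixes notation and states the results on which the proofs depend.

\subsection{Localization}

Let $j\colon Q\to\mc{B}$ be a $K$-orbit, $c=\codim Q$, and $\gamma$ an irreducible equivariant $(\lambda-\rho)$-twisted local system on $Q$, with $\lambda$ real. Then $\gamma$ is unitary. The \emph{standard} Hodge structure on $j_{!*}\gamma$ has weight $\dim Q$, and its filtration starts in degree $c$. Every simple equivariant Hodge module is a Hodge twist of such an object.

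The orbit $Q$ determines an involution $\theta_Q$ of the abstract Cartan. For closed orbits, this is the automorphism $\delta$ of the based root datum induced by $\theta$. One calls $\gamma$ \emph{relevant} if $\lambda$ is dominant and $\Gamma(j_{!*}\gamma)\neq0$, and \emph{tempered} if in addition $\theta_Q\lambda=\lambda$. The modules $V=\Gamma(j_{!*}\gamma)$ with $\gamma$ relevant are the irreducible Harish-Chandra modules with real infinitesimal character, and $F_pV=\Gamma(F_pj_{!*}\gamma)$. Such a module is tempered exactly when $\gamma$ is. If $V$ is Hermitian, then $\delta\lambda=\lambda$, and the action of $\theta$ on $V$ comes from an action on $j_{!*}\gamma$. See \cite[\S\S 8.1, 9.1]{DV}.

\begin{thm}[{\cite[Theorems 1.3 and 1.6]{DV}}]\label{thm:localization}
Let $\lambda$ be real dominant and let $\mc{M}$ be a mixed Hodge $\mc{D}_\lambda$-module.
\begin{enumerate}
\item The sheaves $F_p\mc{M}$ have no higher cohomology. Hence $\Gr\Gamma(\mc{M})=\mrm{R}\Gamma(\Gr\mc{M})$, and this is an exact functor of $\mc{M}$.
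\item If $\mc{M}$ is globally generated, for example if $\lambda$ is regular, then each $F_p\mc{M}$ is a globally generated $\mc{O}_\mc{B}$-module.
\end{enumerate}
\end{thm}

\subsection{Deformations}\label{subsec:deformations}

Each orbit $Q$ has an invariant boundary equation $f$, which is a section of a line bundle on $\bar Q$ \cite[Proposition 10.3]{DV}. By \cite[Propositions 3.3, 3.10 and Theorem 3.4]{DV}, the family $\gamma_s=f^s\gamma$ satisfies $j_!\gamma_s=j_*\gamma_s$ for $s$ outside a discrete set, and there are equivariant isomorphisms
\begin{equation}\label{eq:semicontinuity}
\Gr j_!\gamma_{s-\epsilon}\cong\Gr j_!\gamma_s,\qquad \Gr j_*\gamma_{s+\epsilon}\cong\Gr j_*\gamma_s\qquad(0<\epsilon\ll1)
\end{equation}
of graded sheaves on $T^*\mc{B}$. We also need a family of this kind that stays dominant.

\begin{thm}[{\cite[\S 10.3]{DV}}]\label{thm:path}
Let $\gamma$ be relevant. There are $s_0\leq0$ and irreducible equivariant twisted local systems $\gamma_s$ on $Q$, for $s\in[s_0,0]$, with the following properties. Their parameters are real dominant, $\gamma_0=\gamma$, and $\gamma_{s_0}$ is either tempered or not relevant. We have $j_!\gamma_s=j_*\gamma_s$ for all but finitely many $s$, and \eqref{eq:semicontinuity} holds.
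\end{thm}

\begin{rmk}
The parameter of $\gamma_s$ is $\lambda+s(1-\theta_Q)\lambda$. Let $S$ be the set of simple roots $\alpha$ with $\langle\lambda,\check\alpha\rangle=0$ and $\theta_Q\alpha<0$; these are real for $Q$. The construction requires $(1-\theta_Q)\lambda=(1-\theta_Q)\lambda'$ for a dominant $\lambda'$ whose singular simple roots are exactly $S$. When $\lambda$ has other singular roots, one can take $\lambda'=\lambda+\epsilon(1+\theta_Q)\sum_{\beta\notin S}\varpi_\beta$, where the $\varpi_\beta$ are the fundamental weights.
\end{rmk}

\subsection{Duality}

Hodge modules have an exact duality $\mb{D}$, which exchanges $j_!$ and $j_*$ and reverses Hodge twists. Locally on $\mc{B}$, and up to the antipodal map of $T^*\mc{B}$, Saito's duality theorem \cite[\S 5.1]{Saito} gives
\begin{equation}\label{eq:duality}
\Gr\mc{M}\cong\mrm{R}\mc{H}om_{\mc{S}}(\Gr\mb{D}\mc{M},\mc{S})\{2n\}[n],\qquad\mc{S}=\Sym\mc{T}_\mc{B}.
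\end{equation}
We have $\mb{D}j_{!*}\gamma=j_{!*}\gamma^*(\dim Q)$, where the Tate twist $(k)$ raises Hodge degrees by $k$. Thus:
\begin{equation}\label{eq:dual start}
\text{the Hodge filtration of $\mb{D}j_{!*}\gamma$ starts in degree $n$, for every $Q$ and $\gamma$.}
\end{equation}

\begin{lem}\label{lem:twist}
On every composition factor of $j_*\gamma/j_{!*}\gamma$, the Hodge filtration is the standard one shifted by some $a\leq-1$.
\end{lem}
\begin{proof}
By \eqref{eq:semicontinuity}, we have $\Gr j_!\gamma^*\cong\Gr j_{!*}f^{-\epsilon}\gamma^*$. The lowest Hodge piece of an intermediate extension is torsion-free on its support \cite{Saito-kollar}. So $F_{c-1}j_!\gamma^*=0$, and $F_cj_!\gamma^*$ has no non-zero subsheaf supported on $\partial Q$. The kernel $\mc{K}$ of $j_!\gamma^*\to j_{!*}\gamma^*$ therefore has $F_c\mc{K}=0$. Hence
\[ \mb{D}(j_*\gamma/j_{!*}\gamma)=\mc{K}(\dim Q) \]
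has $F_n=0$. By \eqref{eq:dual start}, the dual of a factor with shift $a$ has filtration starting in degree $n-a$. So $n-a\geq n+1$.
\end{proof}

\section{Local cohomology of the associated graded}\label{sec:local}

In this section, we prove Theorem \ref{thm:local} and record what it says about direct summands of $\Gr V$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $V=\Gamma(\mc{M})$ with $\mc{M}=j_{!*}\gamma$. Since $\mf{k}$ acts by zero on $\Gr V$, we may compute local cohomology with the \v{C}ech complex on a basis of $\mf{g}$. The image of $\mf{g}$ generates the ideal $\mc{S}_+\subset\mc{S}$ of the zero section. So Theorem \ref{thm:localization} gives
\[ \mrm{R}\Gamma_\mf{m}(\Gr V)=\mrm{R}\Gamma(\mc{B},\mrm{R}\underline{\Gamma}_{\mc{S}_+}\Gr\mc{M}). \]
It is enough to show that $\mrm{R}\underline{\Gamma}_{\mc{S}_+}\Gr\mc{M}$ is acyclic in positive internal degrees. This is a local question on $\mc{B}$.

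By \eqref{eq:dual start}, the sheaf $\Gr\mb{D}\mc{M}$ locally has a finite resolution by sums of modules $\mc{S}\{k\}$ with $k\geq n$. By \eqref{eq:duality}, $\Gr\mc{M}$ is then quasi-isomorphic to a bounded complex of sums of modules $\mc{S}\{2n-k\}$, and $2n-k\leq n$. Locally, $\mc{S}$ is a polynomial ring in $n$ variables over $\mc{O}_\mc{B}$, so its local cohomology along $\mc{S}_+$ lies in degrees at most $-n$. The claim follows.
\end{proof}

\begin{cor}\label{cor:summand}
Let $E$ be a direct summand of the graded $R$-module $\Gr V$.
\begin{enumerate}
\item\label{itm:nested} If $p\geq1$ and $E_p\neq0$, then $E_{p+1}\neq0$.
\item The function $p\mapsto\dim E_p$ is a polynomial for $p\geq1$.
\item\label{itm:regularity} The module $E$ is generated in degrees at most $\dim\operatorname{Supp}E\leq d$.
\end{enumerate}
\end{cor}
\begin{proof}
The vanishing of Theorem \ref{thm:local} passes to $E$. If $E_{p+1}=0$, then $E_p\subset\mrm{H}^0_\mf{m}(E)$, which proves the first assertion. The Hilbert function and the Hilbert polynomial differ in degree $p$ by $\sum_i(-1)^i\dim\mrm{H}^i_\mf{m}(E)_p$, which proves the second. Finally, $E$ is generated in degrees at most its regularity $\max\{i+p\mid\mrm{H}^i_\mf{m}(E)_p\neq0\}$, and $\mrm{H}^i_\mf{m}(E)=0$ for $i>\dim\operatorname{Supp}E$. For these facts, see \cite[Chapters 3 and 4]{BH}.
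\end{proof}

\section{Generation of the Hodge filtration: the tempered case}\label{sec:tempered}

In this section, we prove Theorem \ref{thm:generation} \eqref{itm:gen tempered}. On restriction to the identity component of $K$, a tempered sheaf becomes a sum of tempered sheaves whose filtrations start in the same degree. We may therefore assume that $K$ is connected.

We fix a maximal torus and a Borel subgroup $T_K\subset B_K\subset K$, and identify $K$-types with their highest weights. The centralizer of $T_K$ in $G$ is a maximal torus. Write $\rho_K$ for the half sum of the roots of $B_K$, and $\mf{t}_\mb{R}$ for the real span of the cocharacters of $T_K$. For a representation $E$ of $T_K$ and $h\in\mf{t}_\mb{R}$, put
\[ \rho(E)=\tfrac12\sum_\beta\beta,\qquad\sigma_E(h)=\tfrac14\sum_\beta|\beta(h)|, \]
where $\beta$ runs over the weights of $E$ with multiplicity.

\subsection{Split groups}\label{subsec:split}

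Suppose first that $G_\mb{R}$ is split modulo its center, $Q$ is open and $\gamma$ is tempered. Put $\eta=F_0V$, and let $M\subset K$ be the stabilizer of a point $x\in Q$. By \cite[Propositions 9.4, 9.5 and Theorem 9.7]{DV}, the parameter $\lambda$ is central, and
\begin{equation}\label{eq:split}
V=\Gamma(Q,\gamma),\qquad\eta|_M\cong\gamma_x\text{ is irreducible},\qquad\Gr V\cong\mc{O}(\mc{N}_K)\otimes\eta.
\end{equation}
Here $\mc{N}_K\subset\mf{p}^*$ is the nilpotent cone, a complete intersection defined by $K$-invariant polynomials \cite{KR}. In the next two lemmas, we assume also that $G$ is semisimple, so that $\lambda=0$.

\begin{lem}\label{lem:inequality}
We have $(\eta+\rho_K)(h)<\sigma_\mf{p}(h)$ for all non-zero $h\in\mf{t}_\mb{R}$.
\end{lem}
\begin{proof}
Since $\sigma_\mf{p}$ is invariant under the Weyl group $W_K$ of $K$, we may take $h$ dominant for $K$. Choose a $\theta$-stable Borel subgroup of $G$, containing the image of $B_K$, for which $h$ is dominant. Write $U$ for its unipotent radical, $\mf{n}=\mrm{Lie}(U)$, and $U_K$ for the unipotent radical of $B_K$. Let $y\in\mc{B}$ be the point given by the opposite Borel subgroup. We identify the open cell $Uy$ with $U$, and trivialize the twist there $U$-equivariantly.

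Let $v\in\eta$ be a highest weight vector. Its squared norm with respect to the polarization is a function $\phi$ on $U$, positive almost everywhere. Because $v$ lies in the lowest piece of the Hodge filtration, $\phi$ is locally integrable; see \cite[Theorem A]{SY} and the proof of \cite[Proposition 4.7]{DV1}. The polarization is $K$-invariant, $v$ has weight $\eta$, and the twist has weight $-\rho$ at $y$. So $\phi$ is left $U_K$-invariant and, with $a_t=\exp(th)$,
\[ \phi(a_t^{-1}ua_t)=e^{2t(\eta+\rho)(h)}\phi(u). \]

The map $(k,X)\mapsto k\exp X$ is an isomorphism $U_K\times(\mf{n}\cap\mf{p})\to U$, under which Haar measure is a product. Hence $\psi=\phi\circ\exp$ is locally integrable on $\mf{n}\cap\mf{p}$. Let $\Omega\subset\mf{n}\cap\mf{p}$ be a polydisc with respect to a basis of weight vectors. Since $\rho=\rho_K+\rho(\mf{n}\cap\mf{p})$ on $\mf{t}_\mb{R}$ and $\rho(\mf{n}\cap\mf{p})(h)=\sigma_\mf{p}(h)$, a change of variables gives
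\[ \int_{\Ad(a_t^{-1})\Omega}\psi=e^{2t((\eta+\rho_K)(h)-\sigma_\mf{p}(h))}\int_\Omega\psi. \]
The subspace $\mf{p}$ generates $\mf{g}$, so $h$ acts non-trivially on $\mf{n}\cap\mf{p}$. The sets $\Ad(a_t^{-1})\Omega$ therefore decrease to a set of measure zero as $t\to\infty$. The left hand side tends to zero, so the exponent is negative.
\end{proof}

\begin{lem}\label{lem:twisted type}
Let $w$ be an automorphism of the pair $(G,K)$ commuting with $\theta$. Then the $K$-type $w\eta$ does not occur in $\Gr_pV$ for any $p>0$.
\end{lem}
\begin{proof}
The transport $w\gamma$ is again a tempered local system on the open orbit, and the lowest piece of its global sections is $w\eta$. By \eqref{eq:split}, the restriction $w\eta|_M\cong(w\gamma)_x$ is irreducible, and the multiplicity of $w\eta$ in $V$ is
\[ \dim\Hom_M((w\gamma)_x,\gamma_x). \]
If this is non-zero, then it equals $1$ and $w\gamma\cong\gamma$. In that case $w\eta\cong\eta$, whose only occurrence is in degree $0$.
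\end{proof}

\subsection{Cohomological induction}

Now let $V$ be any tempered module. By \cite[Proposition 9.4]{DV}, it is cohomologically induced from a module $V_L$ as in \S\ref{subsec:split}, where $L$ is a $\theta$-stable Levi factor of a $\theta$-stable parabolic subgroup $P$. We arrange that $T_K$ maps to $L$ and that the nilradical $\mf{u}$ opposite to $\mf{q}=\mrm{Lie}(P)$ satisfies $\mf{u}\cap\mf{k}\subset\mrm{Lie}(B_K)$. We write $\mf{u}_\mf{p}=\mf{u}\cap\mf{p}$, and $K_P$, $K_L$ for the pre-images of $P$, $L$ in $K$. These groups are connected. The parameter $\lambda$ is a character of $\mf{l}$, dominant for $\mf{u}$, and $V_L$ has infinitesimal character $\lambda-\rho(\mf{u})$.

Let $\mc{G}$ be the homogeneous sheaf of graded $R$-modules on $Y=K/K_P$ with fiber
\[ \mc{G}_0=R\otimes_{\Sym(\mf{q}\cap\mf{p})}\Gr V_L\otimes\det\mf{u}_\mf{p} \]
at the base point. The proof of \cite[Proposition 8.5]{DV}, together with Theorem \ref{thm:localization} for $G$ and for $L$, gives
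\begin{equation}\label{eq:induced}
\Gr V=\mrm{R}\Gamma(Y,\mc{G})\{c\}.
\end{equation}

Let $\eta$ be the highest weight of $F_0V_L$, and put $\mu=\eta+2\rho(\mf{u}_\mf{p})$. Let $L'$ be the derived group of $L$, and $K'$ the identity component of its pre-image in $K$. The restriction of $V_L$ to $(\mf{l}',K')$ is irreducible and of the kind considered in Lemmas \ref{lem:inequality} and \ref{lem:twisted type}. The center of $\mf{l}$ acts on $V_L$ by $\lambda-\rho(\mf{u})$, so
\begin{equation}\label{eq:mu}
\mu+\rho_K=\lambda+\rho(\mf{u}_\mf{p})+\kappa,
\end{equation}
where $\kappa$ agrees with $\eta+\rho_{K_L}$ on $\mf{l}'$ and vanishes on the center of $\mf{l}$.

\begin{lem}\label{lem:bott}
If the $K$-type $\nu$ occurs in $\Gr V/\mf{m}\Gr V$, then
\[ \nu+\rho_K=w(\lambda+\rho(\mf{u}_\mf{p})-\langle A\rangle+\kappa) \]
for some $w\in W_K$, where $\langle A\rangle$ is the sum of a sub-multiset $A$ of the weights of $\mf{u}_\mf{p}$.
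\end{lem}
\begin{proof}
By \eqref{eq:induced}, the module $\Gr V/\mf{m}\Gr V$ is the degree zero hypercohomology of $\mc{G}\otimes^{\mrm{L}}_R\mb{C}$. So $\nu$ occurs in the cohomology of one of the homogeneous bundles with fibers
\[ \Tor^R_i(\mc{G}_0,\mb{C})=\Tor_i^{\Sym(\mf{q}\cap\mf{p})}(\Gr V_L,\mb{C})\otimes\det\mf{u}_\mf{p}. \]
By \eqref{eq:split}, the module $\Gr V_L$ has a Koszul resolution on the nilradical of $\mf{q}$ intersected with $\mf{p}$, together with a space of $K_L$-invariant polynomials. The $K_L$-types of these fibers therefore occur in $\bigwedge\mf{u}_\mf{p}^*\otimes\eta\otimes\det\mf{u}_\mf{p}$, and so have highest weights of the form $\mu-\langle A\rangle$. Now apply Bott's theorem and \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation} \eqref{itm:gen tempered}]
Suppose that a $K$-type $\nu$ occurs in $\Gr V/\mf{m}\Gr V$ in degree $c+p$ with $p>0$. Choose $h\in\mf{t}_\mb{R}$ central in $\mf{l}$ and positive on $\mf{u}$. We bound $\nu(h)$ from both sides.

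A highest weight vector of type $\nu$ in $\Gamma(Y,\mc{G})$ is non-zero at the base point, because the $U_K$-orbit of that point is dense. Its value there is a $K_L$-highest weight vector of weight $\nu$ in
\[ \mc{G}_0\cong\Sym(\mf{u}_\mf{p})\otimes\Gr V_L\otimes\det\mf{u}_\mf{p}. \]
Hence $\nu(h)\geq\mu(h)$. If equality holds, then the $K_L$-type $\tau=\nu-2\rho(\mf{u}_\mf{p})$ occurs in $\Gr_pV_L$.

For the upper bound, take $w$ and $A$ as in Lemma \ref{lem:bott} and put $h'=w^{-1}h$. We have
\begin{equation}\label{eq:three}
\lambda(h')\leq\lambda(h),\qquad(\rho(\mf{u}_\mf{p})-\langle A\rangle)(h')\leq2\sigma_{\mf{u}_\mf{p}}(h'),\qquad\kappa(h')\leq\sigma_{\mf{l}\cap\mf{p}}(h').
\end{equation}
The first inequality holds because $\lambda$ and $h$ are dominant, and the second is clear. The third is Lemma \ref{lem:inequality} for $L'$, and it is strict unless $h'$ is central in $\mf{l}$. Since
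\[ 2\sigma_{\mf{u}_\mf{p}}(h')+\sigma_{\mf{l}\cap\mf{p}}(h')=\sigma_\mf{p}(h')=\sigma_\mf{p}(h)=\rho(\mf{u}_\mf{p})(h), \]
adding the three inequalities gives
\[ (\nu+\rho_K)(h)\leq\lambda(h)+\rho(\mf{u}_\mf{p})(h)=(\mu+\rho_K)(h). \]

So $\nu(h)=\mu(h)$, and equality holds throughout \eqref{eq:three}. In particular, $h'$ is central in $\mf{l}$. Its centralizer is conjugate to $\mf{l}$ by $w$, so it equals $\mf{l}$, and $w$ normalizes $L$. As $h'$ has no zero eigenvalue on $\mf{u}$, equality in the second inequality says that $\rho(\mf{u}_\mf{p})-\langle A\rangle$ is half the sum of the weights of $\mf{p}$ that are positive on $h'$. That is,
\[ w(\rho(\mf{u}_\mf{p})-\langle A\rangle)=\rho(\mf{u}_\mf{p}). \]
Lemma \ref{lem:bott} now gives
\[ \tau+\rho_{K_L}=w\lambda-\rho(\mf{u})+w\kappa. \]
The first two terms on the right vanish on $\mf{l}'$. So $\tau|_{K'}$ has the same infinitesimal character as the transport of $\eta|_{K'}$ by a representative of $w$ in $K$, and these two representations are isomorphic. But $\tau$ occurs in $\Gr_pV_L$ with $p>0$. This contradicts Lemma \ref{lem:twisted type}.
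\end{proof}

\section{Generation of the Hodge filtration: the general case}\label{sec:general}

We now follow the generators across the reducibility points of a deformation. By Lemma \ref{lem:twist}, the generators created at such a point lie strictly below degree $N$.

\begin{proof}[Proof of Theorem \ref{thm:generation} \eqref{itm:gen general}]
Put $e=\max(c,N-1)$. Call an equivariant mixed Hodge module $\mc{M}$ with dominant parameter \emph{bounded} if $\Gr\Gamma(\mc{M})$ is generated in degrees at most $e$. By Theorem \ref{thm:localization}, quotients and extensions of bounded modules are bounded. We must show that $j_{!*}\gamma$ is bounded, and we argue by induction on $\dim Q$.

Take the family $\gamma_s$ of Theorem \ref{thm:path}. The module $j_{!*}\gamma_{s_0}$ is bounded: either it has no global sections, or it is tempered and \S\ref{sec:tempered} applies. Choose $s_0<s_1<\cdots<s_k=0$ so that $j_!\gamma_s=j_*\gamma_s$ for all other $s\in[s_0,0]$. Suppose that $j_{!*}\gamma_{s_i}$ is bounded, with $i<k$.

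The composition factors of $j_*\gamma_{s_i}/j_{!*}\gamma_{s_i}$ are supported on smaller orbits. With their standard Hodge structures, their graded global sections are generated in degrees at most $N$, by induction. With the Hodge structures that they actually carry, this bound drops to $N-1$, by Lemma \ref{lem:twist}. Hence $j_*\gamma_{s_i}$ is bounded.

By \eqref{eq:semicontinuity}, the isomorphism class of $\Gr j_!\gamma_s=\Gr j_*\gamma_s$ is constant on the interval $(s_i,s_{i+1})$, and
\[ \Gr j_*\gamma_{s_i}\cong\Gr j_!\gamma_{s_{i+1}}. \]
So $j_!\gamma_{s_{i+1}}$ is bounded, and hence so is its quotient $j_{!*}\gamma_{s_{i+1}}$. After $k$ steps we reach $j_{!*}\gamma$.
\end{proof}

\section{Proof of the main theorem}\label{sec:criterion}

In this section, $V=\Gamma(\mc{M})$ is irreducible and Hermitian, with $\mc{M}=j_{!*}\gamma$. Since $\theta$ anti-commutes with $\mf{p}$, the involution given by $(-1)^p\theta$ in degree $p$ is $R$-linear. Its eigenspaces give a decomposition of graded $(R,K)$-modules
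\[ \Gr V=E^+\oplus E^-. \]
The criterion \eqref{eq:DV} says that $V$ is unitary if and only if $E^+=0$ or $E^-=0$. The involution $\theta$ is scalar on $\Gr_pV$ if and only if $E^+_p=0$ or $E^-_p=0$. So Corollary \ref{cor:summand} \eqref{itm:nested} shows that these conditions are nested for $p\geq1$.

\subsection{Two pieces}

\begin{proof}[Proof of the equivalence of \eqref{itm:unitary}, \eqref{itm:finite} and \eqref{itm:two} in Theorem \ref{thm:main}]
By \eqref{eq:DV}, condition \eqref{itm:unitary} implies all the others. If $Q$ is closed, then $\theta_Q\lambda=\delta\lambda=\lambda$, so $V$ is tempered and hence unitary. Assume from now on that $Q$ is not closed. By Theorem \ref{thm:generation} and Corollary \ref{cor:summand} \eqref{itm:regularity}, both $E^+$ and $E^-$ are generated in degrees at most $m$. Thus \eqref{itm:finite} implies \eqref{itm:unitary}.

Suppose that $\theta$ is scalar on $\Gr_qV$. Changing the sign of $\theta$ if necessary, we have $E^-_q=0$. Then $E^-_p=0$ for $p\geq q$, because $q\geq m$, and for $1\leq p\leq q$, by Corollary \ref{cor:summand} \eqref{itm:nested}. So
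\begin{equation}\label{eq:degree zero}
E^-=E^-_0\subset F_0V,\qquad\text{and hence}\qquad\mf{g}\cdot E^-_0\subset F_0V.
\end{equation}
If $E^-=0$, then $V$ is unitary. If $E^-\neq0$ and $\theta$ is also scalar on $\Gr_0V$, then $E^-_0=F_0V$. This subspace is a submodule by \eqref{eq:degree zero}, so it is all of $V$. Then $E^+=0$, and $V$ is again unitary.
\end{proof}

\subsection{One piece}

By \eqref{eq:degree zero}, the remaining assertion of Theorem \ref{thm:main} follows from the next proposition.

\begin{prop}\label{prop:T}
Suppose that $V$ is infinite dimensional and that $E^-=E^-_0\neq0$. Then $\mf{g}_\mb{R}$ has a simple factor $\mf{so}(r,1)$ or $\mf{su}(r,1)$.
\end{prop}

We keep these hypotheses for the rest of the section. Since $F_0V\neq0$, the orbit $Q$ is open. Near a general point of a boundary divisor $\{z=0\}$, the unitary local system $\gamma$ is a sum of rank one local systems, and
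\begin{equation}\label{eq:local form}
F_0\mc{M}=\bigoplus_i\mc{O}z^{b_i}\quad\text{with }b_i\in(-1,0],\qquad F_1\mc{M}=F_0\mc{M}+\partial_zF_0\mc{M}.
\end{equation}
There is an irreducible boundary divisor $D$ along which some $b_i$ is non-zero. Otherwise $\gamma$ would extend across all divisors, and hence to all of $\mc{B}$; its intermediate extension would be a vector bundle, and $V$ would be finite dimensional.

For a simple root $\alpha$, we call the fibers of the associated $\mb{P}^1$-fibration of $\mc{B}$ the \emph{$\alpha$-lines}. Their classes form a basis of $\mrm{H}_2(\mc{B})$, so $D$ has positive intersection number with the $\alpha$-lines for at least one $\alpha$. We fix such an $\alpha$.

\begin{lem}\label{lem:large}
The weight $\lambda-\rho$ is dominant, and $\langle\lambda,\check\alpha\rangle>1$.
\end{lem}
\begin{proof}
Let $\mc{E}$ be the extension of $\gamma$ with exponents in $[0,1)$, a vector bundle outside a closed set of codimension two. The vector fields from $\mf{g}$ span the tangent bundle. So by \eqref{eq:degree zero}, every $v\in E^-_0$ satisfies $\partial_zv\in F_0\mc{M}$. By \eqref{eq:local form}, this means that $v$ is a section of $\mc{E}$. Moreover, $E^-_0$ generates $\gamma$ on $Q$, since it generates a non-zero equivariant sub-bundle and $\gamma$ is irreducible.

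Let $\beta$ be a simple root and $C$ a general $\beta$-line. Then $C$ meets the boundary of $Q$ transversally, at general points of its divisors. The bundle $\mc{E}|_C$ is generically generated by global sections, so its degree is non-negative. The residue theorem gives
\[ 0\leq\deg\mc{E}|_C=\mrm{rank}(\gamma)\,\langle\lambda-\rho,\check\beta\rangle-\Sigma, \]
where $\Sigma\geq0$ is the sum of the exponents of $\mc{E}$ at the boundary points of $C$. If $\beta=\alpha$, then $C$ meets $D$ and $\Sigma>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Let $\omega$ be the sum of the fundamental weights attached to the set $\{\alpha,\delta\alpha\}$. The line bundle $\mc{O}(\omega)$ is the pullback of a very ample line bundle under a projection $\pi\colon\mc{B}\to\mc{P}$ to a partial flag variety. The involution $\theta$ acts on $\mc{P}$, and we lift it to an involution of $\mc{O}(\omega)$. It then acts on the Hodge module $\mc{M}'=\mc{M}\otimes\mc{O}(-\omega)$. We do not need $K$ to act on $\mc{M}'$, so we may regard it as a twisted Hodge module for the simply connected cover of the derived group of $G$.

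Since $\delta\lambda=\lambda$, Lemma \ref{lem:large} shows that $\lambda-\omega$ is regular dominant. By Theorem \ref{thm:localization}, the sheaf $\Gr_1\mc{M}'$ is globally generated. By \eqref{eq:local form}, it is a non-zero vector bundle on $D$ near a general point of $D$. So there is a $\theta$-eigenvector $v'\in\Gamma(\Gr_1\mc{M}')$ that is non-zero at such a point.

Multiplication by $v'$ is a map
\[ \Gamma(\mc{O}(\omega))\to\Gamma(\Gr_1\mc{M})=\Gr_1V \]
that commutes with $\theta$ up to sign. Since $E^-_1=0$, the involution $\theta$ is scalar on the target. So one of the two eigenspaces of $\theta$ in $\Gamma(\mc{O}(\omega))$ is killed, and the sections in that eigenspace vanish on $D$. It follows that $\pi(D)$ lies in the fixed locus $\mc{P}^\theta$.

The variety $\mc{P}$ is a flag variety for the simple factor $\mf{s}_\mb{R}$ of $\mf{g}_\mb{R}$ to which $\alpha$ belongs. This factor is not compact: otherwise $D$, which is stable under the identity component of $K$, would be a union of $\alpha$-lines. Hence $\mc{P}^\theta\neq\mc{P}$. As $\pi(D)$ has codimension at most one, it is a divisorial component of $\mc{P}^\theta$.

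A point of $\pi(D)$ is a $\theta$-stable parabolic subalgebra $\mf{q}\subset\mf{s}$, and the normal space to $\mc{P}^\theta$ at this point is $\mf{s}/(\mf{q}+\mf{s}\cap\mf{k})$. So the nilradical of $\mf{q}$ meets $\mf{p}$ in a line. The unitary module $A_\mf{q}$ therefore has non-zero relative Lie algebra cohomology in degree one \cite{VZ}. This is impossible for a simple group with property (T), and the only simple Lie algebras without property (T) are $\mf{so}(r,1)$ and $\mf{su}(r,1)$ \cite{BHV}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Sharpness}\label{sec:examples}

We conclude with three families of examples. The first shows that the hypothesis on simple factors in Theorem \ref{thm:main} is needed, and the other two prove Theorem \ref{thm:sharp}.

\begin{rmk}\label{rmk:rank one}
For $\mf{so}(r,1)$ with $r\geq2$, let $\mc{P}\subset\mb{P}^r$ be the invariant quadric. For $\mf{su}(r,1)$, let $\mc{P}=\mb{P}^r$. In both cases, $\theta$ fixes a smooth hyperplane section $D=\{f=0\}$ pointwise. The twisted local system $f^{1/2}$ on $\mc{P}-D$ is equivariant for a double cover of $K$. Its extension to $\mc{P}$ has $F_p=\mc{O}((p+1)D)f^{1/2}$. So $\theta$ is scalar on $\Gamma(\Gr_p)$ for every $p\geq1$, but has both signs on $\Gamma(F_0)$. Pulling back to $\mc{B}$, we obtain an infinite dimensional non-unitary module that satisfies condition \eqref{itm:one} of Theorem \ref{thm:main}.
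\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for a factor other than $\mf{sl}_3(\mb{R})$]
Fix a $\theta$-stable Borel subgroup and consider its simple roots in the given non-compact factor. If $\theta$ fixes them all, then one of them is non-compact. If not, then $\theta$ exchanges two orthogonal ones, because the factor is not $\mf{sl}_3(\mb{R})$. Either way, there is a $\theta$-stable parabolic subgroup $P$ whose Levi factor $L$ has derived algebra $\mf{sl}_2(\mb{R})$ or $\mf{sl}_2(\mb{C})$.

Let $i\colon X\to\mc{B}$ be the pre-image of the closed $K$-orbit of $P$. This is a smooth closed subvariety, stable under $K$ and $\theta$. Its dimension is
\[ \dim K/K_P+\dim\mc{B}_L=\dim\mc{B}_K+1, \]
so it has codimension $N-1$. The involution $\theta$ acts non-trivially on $X$. For $k\gg0$, put $\mc{M}=i_*\mc{O}_X(2k\rho)$. This is an irreducible equivariant Hodge module, stable under $\theta$, with regular dominant parameter. So $V=\Gamma(\mc{M})$ is irreducible and Hermitian. We have $F_{N-2}V=0$, while $F_{N-1}V$ is the space of sections of the very ample line bundle $\mc{O}_X(2k\rho)\otimes\det\mc{N}_{X/\mc{B}}$. Hence $\theta$ is not scalar on $F_{N-1}V$, and $V$ is not unitary by \eqref{eq:DV}.
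\end{proof}

For $\mrm{SL}_3(\mb{R})$ we have $N=2$, and Theorem \ref{thm:sharp} is the case $r=3$ of the following. The proposition also shows that non-unitarity can remain invisible on arbitrarily many non-zero pieces.

\begin{prop}\label{prop:sl}
Let $G_\mb{R}=\mrm{SL}_r(\mb{R})$ with $r\geq3$, and let $V_t$ be the irreducible spherical module with infinitesimal character $t\rho$. If $t$ is slightly larger than $t_1=1/(r-1)$, then the Hodge filtration of $V_t$ starts in degree $0$, the involution $\pm\theta$ acts on $\Gr_pV_t$ by $(-1)^p$ for $p<r-2$, and $\theta$ is not scalar on $\Gr_{r-2}V_t$.
\end{prop}
\begin{proof}
We have $V_t=\Gamma(j_{!*}\gamma_t)$ for a family $\gamma_t$ on the open orbit as in \S\ref{subsec:deformations}. The isomorphisms \eqref{eq:semicontinuity} for this family commute with $\theta$ \cite[\S\S 3.5, 10.4]{DV}. The spherical principal series is irreducible for $0\leq t<t_1$. So \eqref{eq:split} gives
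\[ \Gr\Gamma(j_!\gamma_{t_1})\cong\mc{O}(\mc{N}_K), \]
with $\theta$ acting by $(-1)^p$.

At $t=t_1$, the highest root is the only integral positive root. The principal series therefore has length two, with factors induced from the two factors of a principal series of $\mrm{GL}_2(\mb{R})$ \cite{SpV}. The non-spherical factor $V'$ has minimal $K$-type $\mf{p}$, with multiplicity one. It has Jantzen level one, since exactly one rank one factor of the long intertwining operator vanishes on it, and does so to first order.

Now $V'$ is the kernel of $\Gamma(j_!\gamma_{t_1})\to V_{t_1}$, so $\Gr V'$ is an ideal in the ring $\mc{O}(\mc{N}_K)$ of functions of a nilpotent symmetric matrix $X$. By \cite{KR}, the type $\mf{p}$ occurs $r-1$ times in this ring, spanned by the entries of $X,X^2,\ldots,X^{r-1}$. An ideal that contains the entries of $X^k$ also contains those of $X^{k+1}$. So the unique copy of $\mf{p}$ in $\Gr V'$ has degree $r-1$. Minimal $K$-types lie in the lowest Hodge piece \cite[Theorem 4.5]{DV1}, so $\Gr V'$ starts in degree $r-1$.

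In $j_*\gamma_{t_1}$, the factor $V'$ appears with Hodge degrees lowered by one and with the same action of $\theta$ \cite[\S 3.4]{DV}. By \eqref{eq:semicontinuity}, for $t$ slightly larger than $t_1$ we obtain $E^+\cong\Gr V_{t_1}$ and $E^-\cong\Gr V'\{-1\}$. The first agrees with $\mc{O}(\mc{N}_K)$ in degrees at most $r-2$, and the second starts in degree $r-2$.
\end{proof}

\end{document}
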